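\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
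\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\newcommand{\s}[1]{{}^{\sigma}{#1}}

\begin{document}

\title[Hodge classes for the symmetric square lifting]{Hodge classes for the symmetric square lifting on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational Hodge structure attached to the theta lift of a holomorphic newform in the middle cohomology of an orthogonal Shimura variety of even dimension. It is the symmetric square of the Hodge structure of the newform. We deduce that the symmetric square lifting is induced by a Hodge class. We also give an application to the rationality of cuspidal cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we identify the Hodge structure which the theta lift of a holomorphic newform cuts out of the middle cohomology of an orthogonal Shimura variety of even dimension. The lift is due to Oda (\cite{Oda77}) and Rallis--Schiffmann (\cite{RS}). Its Langlands parameter contains the symmetric square of that of the newform, so the conjectures of Kottwitz and Tate predict that the Hodge structure is a symmetric square too. This is a case of the problem, posed by Ichino and Prasanna (\cite{IP}), of realizing functoriality between Shimura varieties by algebraic cycles, or at least by Hodge classes. They constructed Hodge classes for the Jacquet--Langlands correspondence. The symmetric square appears in 1.2.8 and 1.3.1 of \cite{IP} as the expected answer in dimension four, but the isomorphism of Hodge structures is not proved there. In dimension two the lift is that of Doi--Naganuma, and results of this kind go back to Oda (\cite{Oda82}). We know of no earlier case in higher dimension.

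The setting is as follows. Let $F$ be a totally real field with a fixed real place $v_0$. Let $f$ be a Hilbert newform over $F$ without complex multiplication, of parallel weight $k\geq3$, whose character $\chi$ is trivial or quadratic. If $F=\Q$ we assume $k\geq4$. Let $E$ be the Hecke field of $f$. There is a Hodge structure $M(f)$ of rank two over $E$ and of type $(k-1,0),(0,k-1)$, recalled in Subsection \ref{ss:newforms}. For $F=\Q$ it is the one given by the Eichler--Shimura isomorphism.

Put $n=2k-2$. Let $V$ be any quadratic space over $F$ of dimension $n+2$ and discriminant character $\chi$, of signature $(n,2)$ at $v_0$ and positive definite at the other real places. The Shimura varieties $X_K$ of $\SO(V)$ have dimension $n$, and they are projective unless $F=\Q$. Let $P_K$ be the primitive part of the rational intersection cohomology in degree $n$ of the Baily--Borel compactification. We denote by $P_K(f)\subset P_K\otimes E$ the subspace where the unramified Hecke operators act as on the theta lifts of $f$. We prove:

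\begin{thm1}
There is an isomorphism of rational Hodge structures with coefficients in $E$
\[ P_K(f)\cong\left(\Sym^2_E M(f)\right)^{\oplus m_K}, \]
and $m_K>0$ if $K$ is small enough.
\end{thm1}

The Hodge structure $\Sym^2M(f)$ is governed by the ratio $t$ of the two periods of $M(f)$. Deligne's periods of a symmetric square involve only their product (\cite{Del}, 7.7), so $t$ cannot be read off from the critical values of the standard $L$-function. We compute the whole period matrix instead. One rational class is supplied by the special cycles of Kudla and Millson. Two more are detected by the totally real cycles attached to subgroups $\SO(1,1)\times\SO(n-1,1)$. As in \cite{IP}, a seesaw turns the periods into integrals over $\SL_2$. Here they unfold to products of two critical values of $f$ which have the \emph{same} sign at $v_0$. The analogous integral for definite quadratic spaces is a Petersson product and gives two values of opposite signs. The quotient is $t^{\pm1}$, and we follow the action of $\Aut(\C)$ on every factor. When $F=\Q$ the cycles are not compact, and we close them up using the rigidity of hyperbolic lattices.

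For elliptic modular forms the theorem has the following consequences.

\begin{thm2}
Let $f_0$ be an elliptic newform of weight $k$ without complex multiplication, with trivial or quadratic character and Hecke field $E_0$. Suppose that $F=\Q$, $k\geq4$ and $f=f_0$, or that $F$ is real quadratic, $k\geq3$ and $f$ is the base change of $f_0$. Let $K$ be small enough.
\begin{enumerate}
\item Let $\mathcal K$ be the Kuga--Sato variety with $M(f_0)\subset H^{k-1}(\mathcal K,\Q)$, and $\tilde X$ a smooth projective compactification of $X_K$. There is a Hodge class in $H^{2n}(\mathcal K\times\mathcal K\times\tilde X,E_0)$ which induces an embedding $\Sym^2_{E_0}M(f_0)\hookrightarrow H^n(\tilde X,E_0)$.
\item If $F=\Q$, the $f$-part of the cuspidal cohomology in $H^n(X_K,\C)$ is defined over $\overline\Q$ if and only if the ratio of the two periods of $f_0$ is algebraic.
\end{enumerate}
\end{thm2}

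We do not prove that our Hodge classes are absolutely Hodge or algebraic, and the case $F=\Q$, $k=3$ is left open. The proofs do not use Arthur's classification. The appendix gives a direct proof of the surjectivity statement for theta lifts that we need.

\subsection*{Notation and conventions}
We put $r=k-1=n/2$ and $d=[F:\Q]$. We write $D_F$ for the discriminant of $F$, $\Nm$ for the absolute norm, $\A$ and $\Af$ for the ad\`eles and finite ad\`eles of $F$, and $\mathfrak f_\nu$ for the conductor of a character $\nu$. The trivial character counts as quadratic. The $L$-functions have no archimedean factors. For a group $H$, the quotient $[H]=H(F)\backslash H(\A)$ has volume $1$. At finite places, Haar measures give rational volumes to compact open sets.

Let $\psi$ be the standard character of $F\backslash\A$, equal to $e^{2\pi ix}$ at the real places. For $\sigma\in\Aut(\C)$, let $\varepsilon_\sigma\in\hat\Z^\times$ be the value of the cyclotomic character, so that $\sigma(\psi(x))=\psi(\varepsilon_\sigma x)$ on $\Af$. We put
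\[ \sa(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \sn(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
On a quadratic space we write $Q(x)=\frac12(x,x)$. The Weil representation $\omega$ satisfies $\omega(\sn(b))\varphi=\psi(bQ)\varphi$, and $\theta(g,h;\varphi)$ is the theta kernel.

A Hodge structure $M$ with coefficients in $E$ is a rational Hodge structure with an action of $E$. It is described by the Hodge decompositions of all the spaces $M\otimes_{E,\sigma}\C$.

\section{Automorphic representations}

In this section we describe $P_K(f)$ by theta lifts and explain how $\Aut(\C)$ acts on the data which define them.

\subsection{Newforms and conjugation}\label{ss:newforms}
We make the following assumption throughout.

\begin{hyp}\label{hyp}
The newform $f$ has parallel weight $k\geq3$ and quadratic character $\chi$, and it has no complex multiplication. If $F=\Q$, then $k\geq4$.
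\end{hyp}

Fix $\delta\in F^\times$ which is negative at $v_0$ and positive at the other real places, and fix $\sqrt{\Nm\delta}\in i\R$. Let $\rho$ be the character of $F(\sqrt\delta)/F$. The values at $s=r$ of the twists of $L(s,f)$ are non-zero, by absolute convergence if $k\geq4$ and by \cite{JS1} if $k=3$.

\begin{dfn}
We put
\[ t(f)=\sqrt{\Nm\delta}\;\frac{L(r,f)}{L(r,f\otimes\rho)}. \]
We let $M(f)=E\gamma_+\oplus E\gamma_-$, where the parts of type $(r,0)$ and $(0,r)$ of $M(f)\otimes_{E,\sigma}\C$ are spanned by $t(\s f)\gamma_++\gamma_-$ and $t(\s f)\gamma_+-\gamma_-$ respectively.
\end{dfn}

This is a Hodge structure because $\overline{t(f)}=-t(\bar f)$. Its isomorphism class does not change if all the $t(\s f)$ are inverted, or are multiplied by $\sigma(q)$ with $q\in E^\times$.

\begin{rem}\label{rem:ES}
Suppose that $F=\Q$. Write the Eichler--Shimura class of $f$ as $p^+\gamma_++p^-\gamma_-$, where $\gamma_\pm$ are $E$-rational eigenvectors of complex conjugation. By Theorem 1 of \cite{Sh77}, if $\nu$ is a Dirichlet character with Gauss sum $\mathfrak g(\nu)$ and $\pm1=(-1)^r\nu(-1)$, then $L(r,f\otimes\nu)/(2\pi i)^r\mathfrak g(\nu)p^\pm$ is equivariant under $\Aut(\C)$. Hence $M(f)$ is the usual Hodge structure of $f$. For general $F$, the analogous theorem (\cite{Sh78}, \cite{RT}) shows that $t(f)$ is the ratio of two periods of $f$ whose signs differ only at $v_0$. Thus $M(f)$ is the Hodge structure attached to $f$ and $v_0$ in the manner of \cite{Oda82}.
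\end{rem}

Let $\tau$ be the cuspidal representation of $\GL_2(\A)$ attached to $f$, twisted so that its central character is $\chi|\cdot|^k$. It has no non-trivial self-twist. Let $\mathcal W(f)$ be the $\psi^{-1}$-Whittaker model of its finite part. For $W\in\mathcal W(f)$, let $\phi_W^+\in\tau$ be the form of weight $-k$ at every real place whose Whittaker function is $W\prod_{v\mid\infty}W_v$, where $W_v(\sa(y))$ is $y^ke^{-2\pi y}$ for $y>0$ and $0$ for $y<0$. Let $\phi_W^-$ be its right translate by $\sa(-1)\in\GL_2(F_{v_0})$.

For a function $\Phi$ on $\GL_2(\Af)$ or $\SL_2(\Af)$, and for a Schwartz function $\varphi$ on the finite adelic points of an even-dimensional quadratic space, we put
\[ \s\Phi(g)=\sigma\left(\Phi(\sa(\varepsilon_\sigma)^{-1}g\,\sa(\varepsilon_\sigma))\right),\qquad \s\varphi=\sigma\circ\varphi. \]
The map $W\mapsto\s W$ sends $\mathcal W(f)$ onto $\mathcal W(\s f)$ (see \cite{RT}). Moreover,
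\begin{equation}\label{eq:weil}
\omega(g)\s\varphi=\s{\left(\omega(\sa(\varepsilon_\sigma)^{-1}g\,\sa(\varepsilon_\sigma))\varphi\right)}.
\end{equation}
Indeed, applying $\sigma$ and conjugating by $\sa(\varepsilon_\sigma)$ both turn the Weil representation for $\psi(x)$ into the one for $\psi(\varepsilon_\sigma x)$.

\subsection{Petersson pairings}
Let $\Psi$ be a smooth rapidly decreasing function on $[\PGL_2]$. Fourier inversion on $F^\times\A^{\times2}\backslash\A^\times$ gives
\begin{equation}\label{eq:fourier}
\int_{[\SL_2]}\Psi(g\,\sa(y))\,dg=\sum_\xi\xi(y)\int_{[\PGL_2]}\Psi(g)\xi(\det g)\,dg.
\end{equation}
Here $\xi$ runs over a finite group of quadratic characters which depends only on the level of $\Psi$.

We say that an automorphic form $h$ on $\SL_2(\A)$ has \emph{type $+$} if it is holomorphic of weight $k$ at all real places. It has \emph{type $-$} if it is instead antiholomorphic of weight $-k$ at $v_0$. With the usual element $g_z$ attached to $z=x+iy$, and $g\in\SL_2(\Af)$, we can write
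\[ h(g_zg)=\sum_{\beta\in F}h_\beta(g)\prod_{v\mid\infty}y_v^{k/2}e^{2\pi i\beta_vx_v-2\pi|\beta_v|y_v}. \]
A form $h'$ of the same type is \emph{$\sigma$-conjugate} to $h$ if $h'_\beta=\s{h_\beta}$ for all $\beta\neq0$. The next lemma is a version of Shimura's rationality of Petersson products (\cite{Sh78}).

\begin{lemma}\label{lem:pet}
For each $\sigma$ there is $c_\sigma\in\C^\times$ such that
\[ \sigma\left(\int_{[\SL_2]}\phi^\pm_W\,h\right)=c_\sigma\int_{[\SL_2]}\phi^\pm_{\s W}\,h' \]
for both signs, all $W\in\mathcal W(f)$, and all $h,h'$ of type $\pm$ with $h'$ $\sigma$-conjugate to $h$.
\end{lemma}

\begin{proof}
Only the component of $h$ with the unramified Hecke eigenvalues of $\tau^\vee$ contributes. It is cut out by a Hecke operator, so its formation commutes with conjugation. By Theorems 4.1.1 and 4.1.2 of \cite{Ram}, every cusp form on $\SL_2$ with these eigenvalues is the restriction of a form in $\tau^\vee$. We may therefore assume that $h$ is the restriction of the form in $\tau^\vee$ with a finite $\psi$-Whittaker function $W'$ and with archimedean Whittaker functions $e^{-2\pi|y|}$ on the appropriate half-lines. Then $h_\beta(g)=W'(\sa(\beta)g)$, so $h'$ corresponds to $\s{W'}$.

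Since $\tau$ has no self-twist, only $\xi=1$ contributes to (\ref{eq:fourier}). The integral is thus a non-zero $\GL_2(\Af)$-invariant pairing $\langle W,W'\rangle$, and it is the same for both signs. The pairing $\sigma^{-1}\langle\s W,\s{W'}\rangle$ is also invariant, and Schur's lemma concludes the proof.
\end{proof}

\subsection{Orthogonal Shimura varieties}
Let $V$ be as in the introduction, $G=\SO(V)$, and $\mathcal D$ the space of oriented negative planes in $V_{v_0}$. For a neat compact open subgroup $K$ we put $X_K=G(F)\backslash\mathcal D\times G(\Af)/K$. Reversing the orientation of planes defines an antiholomorphic involution $\iota$.

By \cite{Lo88} and \cite{SS}, the complex intersection cohomology of the Baily--Borel compactification is the space of square-integrable harmonic forms. Their types give its Hodge structure (\cite{Lo25}), and the map to $H^*(X_K)$ is a morphism of mixed Hodge structures (\cite{HZ}, Theorem 5.4). We put $P=\varinjlim P_K$. The actions of $G(\Af)$, $\iota$ and $\Aut(\C)$ on $P_\C$ commute.

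Let $s_v$ be the unitarily normalized Satake parameter of $f$. We define $P(f)_\C\subset P_\C$ as the sum of the irreducible submodules whose Satake parameter at almost every $v$ is
\begin{equation}\label{eq:satake}
\Sym^2(s_v)\oplus\operatorname{diag}(q_v^{r-1},q_v^{r-2},\dots,q_v^{1-r}).
\end{equation}
This is the parameter of the theta lifts of forms in $\tau$. We will see that $P(f)^K_\C$ is defined over $E$, and $P_K(f)$ is its $E$-form.

\subsection{Theta lifts}
Fix an oriented basis of $V_{v_0}$ in which $2Q=x_1^2+\dots+x_n^2-u_1^2-u_2^2$, and put $u=u_1+iu_2$. Let $\varphi_0$ be the Gaussian $e^{-\pi(\sum x_j^2+|u|^2)}$, multiplied by the Gaussians $e^{-2\pi Q}$ at the other real places. Let $X_{jl}$ be the element of the Lie algebra which exchanges the $j$-th positive and the $l$-th negative basis vector and kills the others. These form a basis of the tangent space $\mathfrak p$ of $\mathcal D$, with dual basis $\alpha_{jl}$. The forms $\zeta_j=\alpha_{j1}+i\alpha_{j2}$ have type $(1,0)$.

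Let $\mathcal E$ be the $(r,r)$-component of $\bigwedge_j(\zeta_j+\bar\zeta_j)$. Let $\partial_x$ be the derivation of $\bigwedge\mathfrak p_\C^*$ with $\zeta_j\mapsto x_j\sum_l x_l\zeta_l$ and $\bar\zeta_j\mapsto-x_j\sum_lx_l\bar\zeta_l$. We define three Schwartz forms, invariant under $\SO(n)\times\SO(2)$:
\[ \varphi_\Omega=\bar u^n\varphi_0\,\zeta_1\wedge\dots\wedge\zeta_n,\qquad\varphi_{\Omega'}=\overline{\varphi_\Omega},\qquad\varphi_J=C_J\,\varphi_0\,\partial_x\mathcal E. \]
The constant $C_J\neq0$ depends only on $n$ and is fixed in Lemma \ref{lem:arch}. The Laplacian of $\partial_x$ in $x$ acts by $2(p-q)$ on $(p,q)$-forms, so $\partial_x\mathcal E$ has harmonic coefficients. Hence $\varphi_J$ has weight $k$ at $v_0$, while the other two have weight $-k$.

We put $\varphi_A=\varphi_\Omega+\varphi_{\Omega'}$, $\varphi_B=\varphi_\Omega-\varphi_{\Omega'}$ and $\mathcal S=\mathcal S(V(\Af))$. If $\Theta$ is one of the symbols $\Omega,\Omega',A,B,J$, we define a map from $\mathcal W(f)\otimes\mathcal S$ to $n$-forms by
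\[ \Theta(W\otimes\varphi)=\int_{[\SL_2]}\phi_W^\pm(g)\,\theta(g,\cdot\,;\varphi_\Theta\otimes\varphi)\,dg. \]
Here and below, the sign is $+$ for $J$ and $-$ otherwise. The lifts are square-integrable by Weil's criterion (\cite{Weil}). They have the infinitesimal character of the trivial representation, so these forms are harmonic by Kuga's lemma.

As a representation of $\SL_2(\Af)$, the space $\mathcal W(f)$ is a sum of pairwise non-isomorphic irreducible summands $\varsigma$ (\cite{LL}).

\begin{prop}\label{prop:theta}
\begin{enumerate}
\item The values of $A$, $B$ and $J$ span $P(f)_\C$.
\item On $\varsigma\otimes\mathcal S$, the three maps factor through the theta lift $\Pi_\varsigma$. The $\Pi_\varsigma$ are irreducible and pairwise non-isomorphic representations of $G(\Af)$.
\item We have $\iota A=-A$, $\iota B=B$ and $\iota J=J$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:surj}, the square-integrable forms with parameter (\ref{eq:satake}) are sums of theta lifts of forms in $\tau$. The only $\Or(n)\times\Or(2)$-types in the lifts are the products $\mathcal H^a(\R^n)\otimes\mathcal H^b(\R^2)$ of spaces of harmonic polynomials. By the theory of joint harmonics (\cite{Howe}), vectors of this type come from pairing $(\mathcal H^a\otimes\mathcal H^b)\varphi_0$, which has weight $k-2+a-b$, with the vector of opposite weight in $\tau_{v_0}$. Thus $a-b\geq2$ or $b-a\geq n$. At the other real places only the Gaussian occurs.

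Such a type meets the $(p,q)$-forms only if $a\leq2$ and $b=|p-q|$. So $(a,b)$ is $(0,n)$ or $(2,0)$. The first case gives $\Omega$ and $\Omega'$. For the second, the $\Or(n)$-module $\bigwedge^p\C^n\otimes\bigwedge^p\C^n$ contains $\mathcal H^2$ once for $0<p<n$. It contains $\mathcal H^2\otimes\det$ only for $p=r$, and then once. The first of these gives forms in the image of the Lefschetz operator. The second gives $J$, which is primitive because its type does not occur for $p=r-1$. This proves (1).

The maps are $\SL_2(\Af)$-invariant, and the lifts form a semisimple representation of $\Or(V)(\Af)$. By Howe duality (\cite{GT}), the coinvariants of $\varsigma\otimes\mathcal S$ have a unique irreducible quotient $\Pi_\varsigma$, which determines $\varsigma$. By the conservation relation (\cite{SZ}), a representation of $\Or(V_v)$ and its twist by $\det$ cannot both occur in the correspondence with $\SL_2$. This gives (2).

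Finally, $\iota$ is induced by the element of $G(F_{v_0})$ which changes the signs of $x_1$ and $u_2$. It sends $\varphi_\Omega$ to $-\varphi_{\Omega'}$. It changes the sign of both $\mathcal E$ and $\partial_x$, so it fixes $\varphi_J$.
\end{proof}

It follows that $N=\Hom_{G(\Af)}(\Pi_\varsigma,P_\C)$ is spanned by $A,B,J$. We use a superscript $\sigma$ on the right for the objects formed from $\s f$ and $\s\varsigma$. By (\ref{eq:weil}), the map $\mathbf x=W\otimes\varphi\mapsto\s{\mathbf x}=\s W\otimes\s\varphi$ induces a $\sigma$-linear isomorphism $\Pi_\varsigma\to\Pi_{\s\varsigma}$. We obtain a $\sigma$-linear isomorphism
\[ N\to N^\sigma,\qquad\Theta\mapsto\s\Theta,\qquad(\s\Theta)(\s{\mathbf x})=\sigma(\Theta(\mathbf x)), \]
which commutes with $\iota$. Our task is to compute it.

\section{Totally real cycles, conjugation and the main theorem}

\subsection{Choices}
Fix $\varsigma$ and a non-zero pure tensor $W\in\varsigma$. Let $S_0$ be a finite set of finite places, containing those above $2D_F$. We take it so large that, outside $S_0$, $W_v$ is the normalized spherical vector, $\rho$ is unramified and $V_v$ has a self-dual lattice.

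Choose a quadratic character $\eta$ which is trivial at $v_0$, non-trivial at the other real places, different from $\chi_v$ at each $v\in S_0$, and ramified somewhere outside $S_0$. Let $S$ be the union of $S_0$ and the finite places where $\eta$ ramifies, and put $\mu=\chi\eta$. Then $\eta,\mu,\eta\rho,\mu\rho$ are non-trivial, and $\mu_v\neq1$ for $v\in S$. The same choices serve for all conjugates of $(f,W)$.

\subsection{The Kudla--Millson class}

\begin{lemma}\label{lem:KM}
For $\mathbf x\in\varsigma\otimes\mathcal S^K$, the classes $\sigma(A(\mathbf x))$ and $c_\sigma A^\sigma(\s{\mathbf x})$ have the same image in $H^n(X_K,\C)$.
\end{lemma}

\begin{proof}
Put $D_l=u_l-\frac1{2\pi}\frac{\partial}{\partial u_l}$ and
\[ \varphi_{\mathrm{KM}}=2^{-r}\bigwedge_{j=1}^n(D_1\alpha_{j1}+D_2\alpha_{j2})\,\varphi_0. \]
This is the Kudla--Millson form of $(V,\delta Q)$, which has signature $(2,n)$ at $v_0$ and is positive elsewhere. Let $Z$ be a compact rational $n$-cycle. By Theorems 1 and 2 of \cite{KM}, the function $h(g)=\int_Z\theta(g,\cdot\,;\varphi_{\mathrm{KM}}\otimes\varphi)$ has type $-$. Moreover, for $\beta\neq0$, $h_\beta(g)$ is the intersection number of $Z$ with a sum of special cycles weighted by values of $\omega(g)\varphi$. By (\ref{eq:weil}), the form obtained from $\s\varphi$ is $\sigma$-conjugate to $h$.

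Since $(D_1-iD_2)^n\varphi_0=(2\bar u)^n\varphi_0$, the components of $\varphi_{\mathrm{KM}}$ of types $(n,0)$ and $(0,n)$ add up to $2^{-r}\varphi_A$. The other components have $b<n$, so they pair to zero with $\phi_W^-$. Hence $\int_ZA(W\otimes\varphi)=2^r\int\phi_W^-h$, and we apply Lemma \ref{lem:pet}.
\end{proof}

\subsection{Totally real cycles}
We call $V=V_1\oplus V_2$ a \emph{splitting} if the sum is orthogonal and $V_1$ is binary with character $\eta$. Then $V_1$ is anisotropic and $V_2$ has character $\mu$. Their signatures at $v_0$ are $(1,1)$ and $(n-1,1)$. We move the oriented basis so that $x_1,u_1$ are coordinates on $V_{1,v_0}$. Put $H=\SO(V_1)\times\SO(V_2)$ and $Y=X_{11}\wedge X_{22}\wedge\dots\wedge X_{n2}$. For a square-integrable harmonic $n$-form $\varpi$, viewed as a function on $[G]$, we define
\[ \ell(\varpi)=\kappa\int_{[H]}\varpi(h)(Y)\,dh, \]
where
\[ \kappa=\pi^{-(r+1)(d-1)}\Nm(\mathfrak f_\eta\mathfrak f_\mu)^{1/2}L(1,\eta)L(r,\mu). \]

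\begin{prop}\label{prop:cycle}
The integral converges absolutely. At each level, $\ell$ is integration over a compact cycle with rational coefficients. In particular, $\ell$ commutes with $\Aut(\C)$.
\end{prop}

\begin{proof}
Let $C$ be the quotient of $[H]$ by $K\cap H(\Af)$ and by the connected maximal compact subgroup at infinity. It is oriented by $Y$ and maps to $X_K$, and $\ell(\varpi)=\kappa\operatorname{vol}(C)^{-1}\int_C\varpi$. Each component of $C$ is finitely covered by the product of a circle and a hyperbolic $(n-1)$-manifold.

Let $U$ be a space of dimension $2j$ and character $\nu\neq1$, of signature $(2j-1,1)$ at $v_0$ and definite elsewhere. The hyperbolic covolume of an arithmetic subgroup of $\SO(U)$ is a rational multiple of
\[ \pi^{-j(d-1)}(D_F\Nm\mathfrak f_\nu)^{1/2}L(j,\nu). \]
This is the class number formula for $j=1$. For $j\geq2$ it follows from the volume formula (\cite{Bo}; \cite{BE}, Section 2; see also \cite{Em}, Proposition 2.1) and the Klingen--Siegel theorem. Therefore $\kappa/\operatorname{vol}(C)\in\Q^\times$. If $F\neq\Q$, then $C$ is compact and we are done.

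Suppose that $F=\Q$, so that $n\geq6$. An end of $C$ corresponds to an isotropic line in $V_2$. Complete it to a hyperbolic plane in $V_2$, and let $V'=V_1\oplus V_2'$ be the complement of this plane in $V$. The tube model of a component of $\mathcal D$ is $V'_\R+i\mathcal C$, where $\mathcal C$ is a negative cone. The symmetric space of $H$ is $V'_{2,\R}+i(\mathcal C\cap V_{1,\R})$. The arithmetic group contains $\Lambda\rtimes\Delta$, where $\Lambda\subset V'$ is a lattice and $\Delta\subset\SO(V')$ is arithmetic and torsion-free. The quotient of the tube by $\Lambda\rtimes\Delta$ is $T\times(0,\infty)$. Here $T$ is a bundle of $n$-tori over $\Delta\backslash\mathbb H^{n-1}$, and the last coordinate $R$ is the length of the imaginary part. Up to a finite cover, the end is $Z_0\times[R_0,\infty)$, where $Z_0$ is the product of a closed geodesic and a linear $(n-2)$-torus.

Choose a finite $2$-complex $\mathcal B$ mapping to $\Delta\backslash\mathbb H^{n-1}$, with fundamental group $\Delta$, which contains the geodesic as a loop. Let $T_{\mathcal B}$ be the pullback of $T$. The eigenspaces of fibrewise multiplication by $2$ give
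\[ H_{n-1}(T_{\mathcal B},\Q)=\bigoplus_pH_p\left(\mathcal B,\textstyle\bigwedge^{n-1-p}V'\right). \]
The class of $Z_0$ has eigenvalue $2^{n-2}$, so it lies in $H_1(\Delta,\bigwedge^{n-2}V')$. This space is dual to $H^1(\Delta,\mathfrak{so}(V'))$. That group vanishes, because lattices in $\SO(n-1,1)$ are infinitesimally rigid for $n-1\geq4$ (\cite{GR}). Hence $Z_0$ bounds a piecewise smooth rational $n$-chain $\Sigma$ lying over $\mathcal B$.

Cut each end of $C$ at height $R$ and close it with $\Sigma\times\{R\}$. We get a compact rational cycle whose class does not depend on $R$. At height $R$, lengths along the fibres are $O(R^{-1})$. Since $\mathcal B$ has dimension two, both $\Sigma\times\{R\}$ and $Z_0\times\{R\}$ have volume $O(R^{2-n})$. A unit ball about one of their points maps to $X_K$ with fibres of size $O(R^n)$. The elliptic estimate then gives $|\varpi|=O(R^{n/2})$ there. As $2-n/2<0$, the integral over $C$ converges absolutely, and the integral over $\Sigma\times\{R\}$ tends to zero.
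\end{proof}

\subsection{Eisenstein series}
For a quadratic character $\nu\neq1$ and $j\geq1$, let $I(\nu,j)$ be the space of smooth $K$-finite functions on $\GL_2(\A)$ such that
\[ \Phi\left(\begin{pmatrix}a&b\\0&c\end{pmatrix}g\right)=\nu(c)|c|^{-j}\Phi(g). \]
The Eisenstein series are holomorphic at this point and define an equivariant map $\Phi\mapsto\Eis(\Phi)$. A Schwartz function $\varphi$ on a space $U$ of dimension $2j$ and character $\nu$ gives a section by $\Phi_\varphi(\sa(y)g)=\omega(g)\varphi(0)$ for $g\in\SL_2$. At the finite places, $\s{\Phi_\varphi}=\Phi_{\s\varphi}$ by (\ref{eq:weil}). We use the following facts (\cite{Weil}, \cite{KR88}, \cite{KR92}, \cite{Ku}).
\begin{enumerate}
\item[(a)] If $U$ is anisotropic, or if $j\geq3$ and $U$ has Witt index one, then $\Eis(\Phi_\varphi)$ equals $\int_{[\SO(U)]}\theta(\cdot,h;\varphi)\,dh$ on $\SL_2(\A)$, multiplied by $2$ if $j=1$.
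\item[(b)] If $j\geq2$, $v$ is finite and $U_v$ is isotropic, every local section is a $\Phi_\varphi$.
\item[(c)] For $j=1$ and $v$ finite, the local sections are the direct sum of those coming from the binary spaces of character $\nu_v$. The Eisenstein series vanishes on sections coming from a family of local spaces which is not global.
\end{enumerate}

Let $\Theta\in\{B,J\}$. Write $\varphi_\Theta(Y)=\sum_l\varphi_1^l\otimes\varphi_2^l$ according to a splitting, with factors which are polynomials times Gaussians. The resulting archimedean sections do not depend on the splitting. For finite sections $\Phi_1$ of $I(\eta,1)$ and $\Phi_2$ of $I(\mu,r)$, put
\[ \mathcal F_\Theta(\Phi_1,\Phi_2)=\sum_l\Eis(\Phi_{\varphi_1^l}\otimes\Phi_1)\Eis(\Phi_{\varphi_2^l}\otimes\Phi_2). \]
For finite sections $\Phi_1'$ of $I(\eta\rho,1)$ and $\Phi_2'$ of $I(\mu\rho,r)$, define $\mathcal F'(\Phi'_1,\Phi'_2)$ in the same way, using the Gaussians of positive definite spaces at all real places.

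\begin{lemma}\label{lem:seesaw}
\begin{enumerate}
\item Suppose that $\Phi_1$ is spherical at each $v$ with $\mu_v=1$. There are finitely many splittings, with functionals $\ell_i$, and elements $\varphi_i\in\mathcal S$, such that
\[ \kappa\int_{[\SL_2]}\phi^\pm_{\s{W_1}}\,\mathcal F_\Theta(\s{\Phi_1},\s{\Phi_2})=\sum_i\ell_i\left(\Theta^\sigma(\s{W_1}\otimes\s{\varphi_i})\right) \]
for all $\sigma$, all $W_1\in\varsigma$ and $\Theta\in\{B,J\}$.
\item The form $\mathcal F'(\Phi_1',\Phi_2')$ has type $+$, and $\mathcal F'(\s{\Phi_1'},\s{\Phi_2'})$ is $\sigma$-conjugate to it.
\end{enumerate}
\end{lemma}

\begin{proof}
The decomposition in (c) is preserved by conjugation. So we may assume that $\Phi_1$ comes from a global binary space $V_1$ with the required signatures. Since $n\geq4$, the Hasse--Minkowski theorem embeds $V_1$ in $V$. Its complement $V_2$ is isotropic at every finite $v$. This is automatic if $\mu_v\neq1$. If $\mu_v=1$, then $v\notin S$, and both $V_v$ and $V_{1,v}$ have self-dual lattices, so $V_{2,v}$ has one too. By (b), $\Phi_2$ comes from $V_2$. The theta kernel of $V$ restricts on $H$ to the product of those of $V_1$ and $V_2$, and (1) follows from (a). The integrals can be exchanged because $\phi^\pm_{W_1}$ is cuspidal and the theta integrals converge absolutely, with moderate growth.

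For (2), choose a totally positive space of dimension $n$ and character $\mu\rho$ which is isotropic at all finite places. It exists because we can adjust the Hasse invariant at a place where $\mu\rho$ is non-trivial. By (a), (b) and (c), each factor of $\mathcal F'$ is a finite rational combination of holomorphic theta series. By (\ref{eq:weil}), conjugating the sections conjugates all their Fourier coefficients, including the constant ones. The same is then true of the product.
\end{proof}

We will pass from $\SL_2$ to $\GL_2$ without leaving $\varsigma$. Let $\mathcal Y$ be the group of finite id\`eles $y$ such that $\sa(y)\varsigma=\varsigma$, and such that $y_v=1$ for almost all $v$ and whenever $\mu_v=1$.

\begin{lemma}\label{lem:Y}
No quadratic Hecke character $\xi\neq1$ is trivial on $\mathcal Y$.
\end{lemma}

\begin{proof}
Suppose that $\xi$ is trivial on $\mathcal Y$, and let $v$ be an unramified place with $\xi(v)=\mu(v)=-1$. A uniformizer at $v$ is not in $\mathcal Y$. So $\tau_v$ is reducible under $\SL_2(F_v)$, and $\operatorname{tr}s_v=0$. It follows that $\tau\boxplus\tau\xi\mu$ and $\tau\xi\boxplus\tau\mu$ agree at almost all places. By \cite{JS2}, $\tau$ is isomorphic to $\tau\xi$ or $\tau\mu$, against Hypothesis \ref{hyp}.
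\end{proof}

\subsection{Zeta integrals}
For $\xi\in\{\eta,\eta\rho\}$ we define
\begin{align*}
\mathcal Z_\Theta(\xi)&=\int_{[\PGL_2]}\phi_W^\pm(g)\,\mathcal F_\Theta(\Phi_1,\Phi_2)(g)\,\xi(\det g)\,dg,\\
\mathcal Z'(\xi)&=\int_{[\PGL_2]}\phi_W^+(g)\,\mathcal F'(\Phi'_1,\Phi'_2)(g)\,\xi(\det g)\,dg.
\end{align*}
We take factorizable sections, normalized spherical outside $S$. Unfolding the second Eisenstein series, with analytic continuation when $r=2$, gives the Rankin--Selberg formula
\begin{equation}\label{eq:RS}
\mathcal Z_\Theta(\xi)=C_0\,z_\Theta(\xi)\prod_{v\in S}z_v\cdot\frac{L^S(r,f\otimes\xi)\,L^S(r,f\otimes\xi\eta)}{L^S(1,\eta)\,L^S(r,\mu)}.
\end{equation}
Here
\[ z_v=\int_{\sn(F_v)\backslash\PGL_2(F_v)}W_v(g)\,W_{\Phi_{1,v}}(g)\,\Phi_{2,v}(g)\,\xi_v(\det g)\,dg, \]
where $W_\Phi(g)=\int\Phi(w\sn(b)g)\psi(-b)\,db$ is the Jacquet integral. The factor $z_\Theta(\xi)$ is the sum over $l$ of the same integrals at $v_0$. The constant $C_0\neq0$ collects the measures and the other real places. The same formula holds for $\mathcal Z'(\xi)$, with $(\eta\rho,\mu\rho)$ in place of $(\eta,\mu)$, with factors $z'$ and $z'_v$, and with the same $C_0$.

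We call a number \emph{equivariant} if applying $\sigma$ to it has the same effect as conjugating $f$, $W$ and the finite sections.

\begin{lemma}\label{lem:fin}
The sections can be chosen so that $\prod_{v\in S}z_v/z_v'$ is $\sqrt{\Nm\delta}$ times a non-zero equivariant number.
\end{lemma}

\begin{proof}
Choose $g_v$ with $W_v(g_v)\neq0$. The representation $I_v(\eta,1)$ of $\GL_2(F_v)$ is irreducible and generic. So we can choose $\Phi_{1,v}$ such that $y\mapsto W_{\Phi_{1,v}}(\sa(y)g_v)$ is the characteristic function of a small neighbourhood of $1$. We then take $\Phi_{2,v}$ to be supported close to $g_v$ modulo the Borel subgroup, with a single non-zero value near $g_v$. The integrand is compactly supported and $z_v\neq0$.

The Jacquet integral is also a finite sum. Write $\varepsilon=\varepsilon_\sigma$. The identity
\[ \sa(\varepsilon)w\sn(b)\sa(\varepsilon)^{-1}=\operatorname{diag}(\varepsilon,\varepsilon^{-1})\,w\sn(\varepsilon b) \]
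gives $\s{(W_{\Phi_{1,v}})}=\eta_v(\varepsilon)W_{\s{\Phi_{1,v}}}$. Hence $\sigma(z_v)=\eta_v(\varepsilon)z_v^\sigma$. In the same way $\sigma(z'_v)=(\eta\rho)_v(\varepsilon)z_v'^\sigma$. Finally, the restriction of $\rho$ to the id\`eles of $\Q$ is the character of $\Q(\sqrt{\Nm\delta})$, so $\prod_{v\in S}\rho_v(\varepsilon)=\sigma(\sqrt{\Nm\delta})/\sqrt{\Nm\delta}$.
\end{proof}

\begin{lemma}\label{lem:arch}
We have $z_B(\xi)=\xi_{v_0}(-1)z$, where $z$ does not depend on $\xi$ and $z/z'\in\pi^{-r-1}\Q^\times$. For a suitable choice of $C_J$, we have $z_J(\xi)=z$ for all $\xi$.
\end{lemma}

\begin{proof}
The integrands are invariant under $\SO(2)$. So we integrate over $\sa(y)$, $y\in\R^\times$, against $|y|^{-1}d^\times y$. Since $\Phi_{\varphi_2^l}(\sa(y))=\varphi_2^l(0)$, only the restriction $\varphi_1$ of $\varphi_\Theta(Y)$ to $V_{1,v_0}$ matters. For a binary space with character $\nu$, Fourier inversion gives
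\[ W_{\Phi_{\varphi_1}}(\sa(y))=\gamma\,\nu(y)\int_{Q=y}\varphi_1\,\frac{dx}{dQ}\qquad(y\neq0). \]
The Weil index $\gamma$ is $1$ for the split plane and $\pm i$ for the definite one.

Let $\varphi_0$ now denote the Gaussian of the plane. Evaluating on $Y$, we find
\[ \varphi_1=2i^{n-1}u_1^n\varphi_0\quad\text{for }B,\qquad\varphi_1=-i\binom nrC_J\,x_1^2\varphi_0\quad\text{for }J. \]
For $B$, the Whittaker function of $\phi_W^-$ is supported on the negative half-line. For $y>0$, the two branches of $Q=-y$ are $(x_1,u_1)=\pm\sqrt{2y}(\sinh s,\cosh s)$, with measure $ds$. Therefore $z_B(\xi)=\xi_{v_0}(-1)z$, where
\begin{align*}
z&=4i^{n-1}\int_\R\int_0^\infty y^r(2y\cosh^2s)^re^{-4\pi y\cosh^2s}\,d^\times y\,ds\\
&=4i^{n-1}\frac{2^r\,\Gamma(2r)}{(4\pi)^{2r}}\int_\R\frac{ds}{\cosh^{2r}s}.
\end{align*}
The last integral is $\int_{-1}^1(1-x^2)^{r-1}dx\in\Q^\times$. On the definite plane, the Gaussian has integral $2\pi e^{-2\pi y}$ over $Q=y$. Thus $z'=\pm2\pi i\,\Gamma(r)(4\pi)^{-r}$. As $n$ is even, $z/z'\in\pi^{-r-1}\Q^\times$.

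For $J$ only $y>0$ contributes, so $z_J$ does not depend on $\xi$. It is $-i\binom nrC_J$ times a convergent integral of a positive function, and we choose $C_J$ so that $z_J=z$.
\end{proof}

\begin{prop}\label{prop:lambda}
Put $t=t(f)$. There are linear forms $\lambda_\pm$ on $N$, which depend only on images in ordinary cohomology, such that
\[ \lambda_\pm(J)=t^{\pm1},\qquad\lambda_\pm(B)=\pm t^{\pm1}. \]
For each $\sigma$ there are forms $\lambda_\pm^\sigma$ on $N^\sigma$ with the same properties for $\s f$, such that $\lambda^\sigma_\pm(\s\Theta)=c_\sigma\,\sigma(\lambda_\pm(\Theta))$ for all $\Theta\in N$.
\end{prop}

\begin{proof}
The Klingen--Siegel theorem says that $L(j,\nu)\in\pi^{jd}(D_F\Nm\mathfrak f_\nu)^{1/2}\Q^\times$ when $\nu$ is quadratic of parity $j$ at every real place. It applies to $L(1,\eta\rho)$ and $L(r,\mu\rho)$. If $\nu$ is the character of $F(\sqrt a)$, then $\Nm\mathfrak f_\nu\equiv|\Nm a|$ modulo squares. So the norms of the conductors of $\eta,\mu,\eta\rho,\mu\rho$ multiply to a square, and
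\[ \kappa\,\frac{L^S(1,\eta\rho)L^S(r,\mu\rho)}{L^S(1,\eta)L^S(r,\mu)}\in\pi^{r+1}\Q^\times. \]
Let $\xi_+=\eta$ and $\xi_-=\eta\rho$, so that $\xi_\pm$ has sign $\pm$ at $v_0$. We divide (\ref{eq:RS}) by its analogue for $\mathcal Z'$. The factor $L^S(r,f\otimes\xi)$ cancels, and the Euler factors of $f$ and $f\otimes\rho$ at $S$ are non-zero and equivariant. Lemmas \ref{lem:fin} and \ref{lem:arch} give
\begin{equation}\label{eq:ratio}
\frac{\kappa\,\mathcal Z_J(\xi_\pm)}{\mathcal Z'(\xi_\pm)}=q_\pm t^{\pm1},\qquad\frac{\kappa\,\mathcal Z_B(\xi_\pm)}{\mathcal Z'(\xi_\pm)}=\pm q_\pm t^{\pm1},
\end{equation}
where $q_\pm$ is non-zero and equivariant.

Choose a finite group $\Xi$ of quadratic characters, containing $\xi_\pm$, for which (\ref{eq:fourier}) holds for our integrands and their conjugates. By Lemma \ref{lem:Y}, there is a finite set $\mathcal Y_0\subset\mathcal Y$ mapping bijectively to the dual of $\Xi$. Then
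\[ \int_{[\PGL_2]}\Psi(g)\xi_\pm(\det g)\,dg=\frac1{|\Xi|}\sum_{y\in\mathcal Y_0}\xi_\pm(y)\int_{[\SL_2]}\Psi(g\,\sa(y))\,dg. \]
Translation by $\sa(y)$ commutes with conjugation. It preserves $\varsigma$ and the condition on $\Phi_1$ in Lemma \ref{lem:seesaw}. By part (1) of that lemma, for each sign there are $\mathbf x_i\in\varsigma\otimes\mathcal S$ and $\ell_i$ such that
\[ \kappa\,\mathcal Z_\Theta(\xi_\pm)=\sum_i\ell_i(\Theta(\mathbf x_i))\qquad(\Theta=B,J), \]
and the conjugate identity holds with $\s{\mathbf x_i}$. By part (2) and Lemma \ref{lem:pet}, $\sigma(\mathcal Z'(\xi_\pm))=c_\sigma\mathcal Z'^\sigma(\xi_\pm)$. For $\Theta\in N$ we define
\[ \lambda_\pm(\Theta)=\frac1{q_\pm\mathcal Z'(\xi_\pm)}\sum_i\ell_i(\Theta(\mathbf x_i)), \]
and we define $\lambda_\pm^\sigma$ from the conjugate data. The assertions follow from (\ref{eq:ratio}) and Proposition \ref{prop:cycle}.
\end{proof}

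\subsection{The main theorem}
Recall that $f$ satisfies Hypothesis \ref{hyp}, and that $V$ has dimension $2k$, character $\chi$, and signature $(2k-2,2)$ at $v_0$, and is positive elsewhere.

\begin{thm}\label{thm:main}
The space $P(f)^K_\C$ is defined over $E$. Its $E$-form $P_K(f)$ is isomorphic to $(\Sym^2_EM(f))^{\oplus m_K}$ as a Hodge structure with coefficients in $E$, where $m_K=\sum_\varsigma\dim\Pi_\varsigma^K$ is positive for small $K$. Moreover, $P_K(f)$ injects into $H^n(X_K,E)$.
\end{thm}

\begin{proof}
Fix $\varsigma$. By Proposition \ref{prop:lambda}, $B$ and $J$ are linearly independent, even in ordinary cohomology. Since $\iota\Omega=-\Omega'$, both $\Omega$ and $\Omega'$ are non-zero. Square-integrable holomorphic $n$-forms extend to a smooth compactification and inject into $H^n(X_K,\C)$, with Hodge type $(n,0)$. Hence $A$ is non-zero in ordinary cohomology. By Proposition \ref{prop:theta}, $A$ is a basis of the $(-1)$-eigenspace of $\iota$ on $N$, and $B,J$ are a basis of the $(+1)$-eigenspace. This also proves the injectivity. Put
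\[ e_0=A,\qquad e_\pm=\tfrac12t^{\mp1}(J\pm B). \]
The element $\s{e_0}$ lies in the $(-1)$-eigenspace, so Lemma \ref{lem:KM} gives $\s{e_0}=c_\sigma e_0^\sigma$. The pair $e_+,e_-$ is the basis of the $(+1)$-eigenspace dual to $\lambda_+,\lambda_-$. So Proposition \ref{prop:lambda} gives $\s{e_\pm}=c_\sigma e_\pm^\sigma$, with the same constant.

Let $U(f)\subset(P_K\otimes\C)^3$ be the space of triples $(e_+(\mathbf x),e_0(\mathbf x),e_-(\mathbf x))$ for $\mathbf x\in\mathcal W(f)\otimes\mathcal S^K$. It has dimension $m_K$, and we have shown that $\sigma U(f)=U(\s f)$ for all $\sigma$. Therefore there is an $E$-subspace $U\subset(P_K\otimes E)^3$ with $U\otimes_{E,\sigma}\C=U(\s f)$ for all $\sigma$. Consider the $E$-linear map $U\otimes_E\Sym^2_EM(f)\to P_K\otimes E$ given by
\[ (p_+,p_0,p_-)\otimes(a\gamma_+^2+2b\gamma_+\gamma_-+c\gamma_-^2)\longmapsto ap_++bp_0-cp_-. \]
After extending scalars to $\C$, it is injective with image $P(f)_\C^K$. On the triple attached to $\mathbf x$, it acts by
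\begin{align*}
(t\gamma_++\gamma_-)^2&\longmapsto 2t\,\Omega(\mathbf x),\\
(t\gamma_++\gamma_-)(t\gamma_+-\gamma_-)&\longmapsto t\,J(\mathbf x),\\
(t\gamma_+-\gamma_-)^2&\longmapsto-2t\,\Omega'(\mathbf x).
\end{align*}
On both sides the types are $(n,0)$, $(r,r)$ and $(0,n)$. The same formulas hold for $\s f$ at the embedding $\sigma$. So the map is a morphism of Hodge structures, where $U$ has type $(0,0)$.
\end{proof}

\begin{rem}
The Hodge structure of rank three obtained in this way does not depend on $V$. So the transfer between the different inner forms $\SO(V)$ of the same signature is also induced by Hodge classes on these pieces.
\end{rem}

\section{Applications to elliptic modular forms}

\subsection{Hodge classes}
We prove part (1) of Theorem 2. We first compare $M(f)$ with $M(f_0)$.

\begin{lemma}
Under the assumptions of Theorem 2, $M(f)\otimes_EE_0\cong M(f_0)$.
\end{lemma}

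\begin{proof}
For $F=\Q$ this is Remark \ref{rem:ES}. Let $F$ be real quadratic, with character $\chi_F$, and let $p^\pm$ be the periods of $f_0$. Write $\sim$ for equality up to a non-zero factor which is equivariant in $f_0$. Since $\chi_F$ is even, Remark \ref{rem:ES} gives
\[ L(r,f)\sim L(r,f_0)L(r,f_0\otimes\chi_F)\sim(2\pi i)^{2r}\sqrt{D_F}\,(p^\epsilon)^2,\qquad\epsilon=(-1)^r. \]
The induction of $\rho$ to $\Q$ corresponds to a cusp form $g$ of weight one, whose character is that of $\Q(\sqrt{D_F\Nm\delta})$. Theorem 4 of \cite{Sh77} gives
\[ L(r,f\otimes\rho)\sim L(r,f_0\times g)\sim(2\pi i)^{2r}\sqrt{D_F\Nm\delta}\;p^+p^-. \]
Hence $t(f)\sim p^\epsilon/p^{-\epsilon}$.
\end{proof}

By Theorem \ref{thm:main}, $\Sym^2_{E_0}M(f_0)$ embeds in the weight $n$ part of $H^n(X_K,E_0)$. That part is a quotient of $H^n(\tilde X,E_0)$, and hence a direct summand, since polarizable Hodge structures are semisimple. Also, $\Sym^2_{E_0}M(f_0)$ is a direct summand of $H^n(\mathcal K\times\mathcal K,\Q)$. We obtain a morphism of Hodge structures $H^n(\mathcal K\times\mathcal K,\Q)\to H^n(\tilde X,E_0)$ which is injective on this summand. The K\"unneth formula and Poincar\'e duality turn it into the required Hodge class.

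\subsection{Cuspidal cohomology}
We prove part (2) of Theorem 2, so $F=\Q$. The forms $\Omega(\mathbf x)$ and $\Omega'(\mathbf x)$ are cuspidal, being square-integrable of types $(n,0)$ and $(0,n)$.

The irreducible lifts generated by the $\phi_W^+$ are not cuspidal. Indeed, write $V=\mathbb P\oplus V'$ and $V'=\mathbb P\oplus V''$, with $\mathbb P$ a hyperbolic plane. The constant term of a lift along the stabilizer of an isotropic line is the lift to $\Or(V')$ (\cite{Ral}). In the mixed model, the Fourier coefficient of that lift at $0\neq x\in V''$ is
\[ \int_{\sn(\A)\backslash\SL_2(\A)}W_{-Q(x)}(g)\,\omega(g)\varphi(x;0,1)\,dg, \]
where $W_{-Q(x)}$ is the Fourier coefficient of $\phi^+_W$ of index $-Q(x)$. This is non-zero for some $\varphi$ when $W_{-Q(x)}\neq0$. Such an $x$ exists, because $V''$ is positive definite of dimension at least four and so represents every positive rational number.

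By the proof of Proposition \ref{prop:theta}, the $f$-part of the cuspidal cohomology is therefore spanned by the values of $A$ and $B$. It is
\[ U\otimes_E\left(\C e_0\oplus\C(te_+-t^{-1}e_-)\right). \]
This is defined over $\overline\Q$ exactly when $t$ is algebraic.

\appendix
\section{Surjectivity of the theta lifting}

Bergeron, Li, Millson and M{\oe}glin (\cite{BMM}, \cite{BLMM}) proved general surjectivity theorems for theta lifts, using Arthur's classification. We follow their reduction to the cuspidal case, which can be done directly when the parameter is given explicitly.

\subsection{Statement and proof}
Let $U$ be obtained from $V$ by removing zero, one or two hyperbolic planes, and write $\dim U=2j+2$. Let $\mathcal A(U)$ be the sum of the irreducible square-integrable automorphic representations of $\SO(U)$ whose parameter at almost all places is (\ref{eq:satake}), with $j$ in place of $r$.

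\begin{thm}\label{thm:surj}
The space $\mathcal A(U)$ is spanned by theta lifts of forms in $\tau$.
\end{thm}

\begin{proof}
A cusp form in $\mathcal A(U)$ is a sum of restrictions of forms in cuspidal representations $\Pi$ of $\Or(U)$ with
\[ L^S(s,\Pi)=L^S(s,\Sym^2f)\prod_{|l|<j}\zeta_F^S(s-l), \]
in the unitary normalization. The first factor is the $L$-function of a cuspidal representation of $\GL_3$ (\cite{GJ}). So the rightmost pole is at $s=j$. By Theorem 1.1 of \cite{GJS} and by \cite{Moe}, such a pole forces a twist of $\Pi$ by a sign character to be the theta lift of a cuspidal representation of $\SL_2$. By \cite{Ram}, this representation consists of restrictions of forms in $\tau$. This proves the theorem for cusp forms, and in particular for anisotropic $U$.

We argue by induction on the Witt index. Suppose that $U$ is isotropic, so that $F=\Q$ and $j\geq2$. Let $\mathcal P$ be the stabilizer of an isotropic line, with Levi subgroup $\GL_1\times\SO(U')$, and let $\Pi\subset\mathcal A(U)$ be irreducible. For almost all $p$, $\Pi_p$ is a subquotient of the normalized induction $\Ind_{\mathcal P}(\nu_p\otimes1)$. Here $\nu_p(p)$ is the square of an eigenvalue of $s_p$, so $\nu_p$ is unitary by Deligne's bound. The Jacquet module of this induction along $\mathcal P$ has graded pieces
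\[ \nu_p^{\pm1}\otimes1\qquad\text{and}\qquad|\cdot|^{1-j}\otimes\Ind^{\SO(U')}(\nu_p\otimes1). \]
No Hecke character equals $\nu_p^{\pm1}$ at almost all $p$, since $\Sym^2f$ is cuspidal. So only the last piece contributes to the constant term of $\Pi$. If $U'$ is isotropic, the same argument shows that the next exponent is $2-j<0$. By Langlands' criterion, the constant term is square-integrable on $\SO(U')$. Thus it maps $\Pi$ into $\Ind_{\mathcal P}(|\cdot|^{1-j}\otimes\mathcal A(U'))$.

A form in $\mathcal A(U)$ whose constant term along $\mathcal P$ vanishes is cuspidal. Otherwise, its constant term along the stabilizer of an isotropic plane would give a cusp form on $\GL_2$. The real exponents of that form at $p$ would be $(1-j,2-j)$ or $(1-j,0)$. They differ by at least $1$, which is impossible for a cusp form.

By induction, $\mathcal A(U')$ is the direct sum of the non-zero lifts $\Pi'$ of the irreducible $\SL_2(\A)$-summands of $\tau$. Each $\Pi'_v$ is unitary, and it is infinite-dimensional if $U'_v$ is isotropic. By the decay of matrix coefficients, its Langlands exponents are smaller than $j-1$. Hence $\Ind_{\mathcal P}(|\cdot|^{1-j}\otimes\Pi'_v)$ embeds in the dual of a standard module and has a unique irreducible submodule. By the tower property (\cite{Ral}), the constant term embeds the irreducible lift to $\SO(U)$ of the same summand in $\Ind_{\mathcal P}(|\cdot|^{1-j}\otimes\Pi')$. Its image is therefore the socle. Consequently every form in $\Pi$ has the same constant term along $\mathcal P$ as a sum of theta lifts. The difference is cuspidal, and the first paragraph applies to it.
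\end{proof}

\end{document}
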